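\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand*{\N}{\mathbb{N}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\ee}{\mathrm{e}}
\newcommand*{\ii}{\mathrm{i}}
\newcommand*{\eps}{\varepsilon}

\title{Sharp zero-free regions for edge-coloring models and tensor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest radius $r$ such that edge-coloring models with all values within $r$ of $1$ have nonzero partition function on all graphs of maximum degree at most $\Delta$.
Regts obtained a radius of order $1/\Delta$, and Barvinok one of order $1/\sqrt{\Delta}$.
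We show that the optimal radius valid for all numbers of colors satisfies $\Delta r^2=\ln\Delta-\ln\ln\Delta-\ln 4+o(1)$.
For networks of tensors that need not be symmetric, the optimal radius is exactly $\sqrt{(\Delta-1)^{\Delta-1}/\Delta^{\Delta}}$ for every $\Delta\geq3$.
On simple regular graphs, edge-coloring models are zero-free up to radius $1/15$, whatever the degree.
Inside these regions we obtain polynomial time approximation schemes and Benjamini--Schramm continuity. Beyond the first two thresholds, approximation is $\#$P-hard.

\medskip
\noindent{\footnotesize Keywords: edge-coloring models, tensor networks, zeros of partition functions, approximate counting, sparse graph limits.}
\end{abstract}

\section{Introduction}
Barvinok's interpolation method \cite{B16} turns a zero-free region of a partition function into an approximation algorithm.
Regts \cite{R18} found such a region for edge-coloring models, a polydisc around the all-ones model, and derived from it both an algorithm and a limit theorem for bounded degree graphs.
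The range of these applications is governed by the radius of the polydisc.
The purpose of this paper is to determine that radius.
The answer depends on two features that the earlier proofs do not exploit: whether the tensors are symmetric, and whether the degrees in the graph are comparable.

\subsection{Zeros of edge-coloring models and tensor networks}
Let $k\geq2$ and let $G=(V,E)$ be a graph.
A \emph{tensor network} $h$ on $G$ assigns to each vertex $v$ a function $h^v:[k]^{\deg(v)}\to\C$, whose arguments are indexed by the edges $\delta(v)$ at $v$. Its \emph{contraction} is
\[
p(G)(h):=\sum_{x\in[k]^E}\prod_{v\in V}h^v(x_{\delta(v)}).
\]
The network is \emph{symmetric} if each $h^v$ is invariant under permutations of its arguments; these are the networks considered in \cite{R18}.
A \emph{$k$-color edge-coloring model} is a map $h:\N^k\to\C$ or, equivalently, a choice of one symmetric tensor for each degree.
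It defines a symmetric network on every graph, and $p(G)(h)$ is then called its \emph{partition function}.
We call a tensor, a network or a model \emph{$r$-close} if all its values lie within distance $r$ of $1$.

Let $r_k(\Delta)$ be the supremum of all $r$ such that $p(G)(h)\neq0$ for every $r$-close $k$-color model $h$ and every graph $G$ of maximum degree at most $\Delta$.
The main theorem of \cite{R18} gives $r_k(\Delta)\geq0.35/(\Delta+1)$, and the constant tends to about $0.56$ as $\Delta$ grows.
Chen, Liu and Vigoda \cite{CLV} extended this to partially colored graphs, and Casel et al.\ \cite{Ca} obtained related regions by cluster expansion.
For large $\Delta$, the best bound we know of is due to Barvinok \cite[Theorem 1.1]{B24}.
His theorem implies that $p(G)(h)\neq0$ if changing one color changes each $\ln h^v$ by at most $1/(6\sqrt{\Delta-1})$. This gives $r_k(\Delta)\geq(1-o(1))/(12\sqrt\Delta)$.
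Under his Lipschitz hypothesis the order $1/\sqrt{\Delta}$ is optimal \cite[Section 4]{B24}.
We show that $r_k(\Delta)$ is of larger order. Put
\[
L(\Delta):=\ln\Delta-\ln\ln\Delta-\ln4 .
\]

\begin{theorem}\label{thm:main}
As $\Delta\to\infty$ we have, uniformly in $k\geq 2$,
\begin{align*}
\Delta\, r_k(\Delta)^2&=L(\Delta)+o(1)&&\text{if $k$ is even,}\\
L(\Delta)-o(1)\leq\Delta\, r_k(\Delta)^2&\leq\frac{k^2}{k^2-1}\ln\Delta&&\text{if $k$ is odd.}
\end{align*}
\end{theorem}

The lower bound holds for all symmetric networks and is explicit; see Corollary \ref{cor:sym}.
For instance, it gives $r_k(100)\geq0.148$, where \cite{R18} and \cite{B24} give about $0.0055$ and $0.0084$.

Without symmetry the logarithm disappears, and we can find the radius exactly. Put
\[
\rho(\Delta):=\sqrt{\frac{(\Delta-1)^{\Delta-1}}{\Delta^\Delta}}>\frac1{\sqrt{\ee\Delta}}.
\]

\begin{theorem}\label{thm:tensor}
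Let $\Delta\geq3$. Every $\rho(\Delta)$-close tensor network on a graph of maximum degree at most $\Delta$ has nonzero contraction.
If $k$ is even and $r>\rho(\Delta)$, then some $r$-close tensor network on a tree of maximum degree at most $\Delta$ has contraction zero.
\end{theorem}

The number $\rho(\Delta)^2$ is Shearer's threshold for the Lov\'asz local lemma, which is also the zero-free radius of the independence polynomial \cite{Sh,SS}.
Theorem \ref{thm:tensor} improves on \cite{R18} for every $\Delta\geq3$. For example, it gives $r_k(3)\geq0.384$ in place of $0.123$.

The examples behind the upper bounds in Theorem \ref{thm:main} have vertices of large degree adjacent to leaves. Some imbalance of this kind is necessary.

\begin{theorem}\label{thm:regular}
Let $G$ be a simple graph with all degrees between $d\geq1$ and $\Delta$. Then $p(G)(h)\neq0$ for every $\frac{d}{15\Delta}$-close symmetric network $h$.
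In particular, the partition function of a $\frac1{15}$-close edge-coloring model is nonzero on every simple regular graph.
\end{theorem}

\begin{rem}
All three zero-freeness statements need only a bound on the mean square of $h^v-1$, and we prove them in that form.
They do not contain the theorem of \cite{B24}, which allows a variable to occur in many factors and allows factors that are far from constant.
\end{rem}

\subsection{Approximating partition functions}
A \emph{multiplicative $\eps$-approximation} to $a\in\C$ is a number $a\ee^{w}$ with $|w|\leq\eps$.
The quasi-polynomial time scheme of \cite{R18} was made polynomial by Patel and Regts \cite{PR}.
Their method applies in the new regions. The trees that produce zeros also give hardness just outside them.

\begin{theorem}\label{thm:alg}
Fix $k\geq2$, $\Delta\geq3$ and $r>0$, and consider graphs $G=(V,E)$ of maximum degree at most $\Delta$.
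\begin{enumerate}
\item[(i)] For $0<\eps<1/2$, a multiplicative $\eps$-approximation to $p(G)(h)$ for $r$-close $h$ can be found deterministically in $(|V|/\eps)^{O(1)}$ arithmetic operations in each of the following cases: $h$ is an edge-coloring model and $r<r_k(\Delta)$; $h$ is any network and $r<\rho(\Delta)$; $h$ is symmetric, $G$ is simple and regular, and $r<1/15$.
\item[(ii)] If $k$ is even and $r>\rho(\Delta)$, there is a finite set of $r$-close tensors with algebraic entries such that approximating $|p(G)(h)|$ within a factor $2$ is $\#$P-hard for networks built from them.
\item[(iii)] Let $\gamma>0$ and let $\Delta$ be sufficiently large in terms of $\gamma$. If $k$ is even and $\Delta r^2\geq L(\Delta)+\gamma$, then the same problem is $\#$P-hard for a single $r$-close edge-coloring model with algebraic values.
\end{enumerate}
\end{theorem}

\subsection{Limits of bounded degree graphs}
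A sequence of simple graphs of maximum degree at most $\Delta$ is \emph{Benjamini--Schramm convergent} if, for every $m$, the distribution of the ball of radius $m$ around a uniformly random vertex converges; see \cite{L12}.
The limit theorem of \cite{R18} extends as follows.

\begin{theorem}\label{thm:limit}
Let $(G_n)$ be such a convergent sequence and let $h$ be an $r$-close $k$-color model.
Suppose that $r<r_k(\Delta)$, or that $r<1/15$ and all $G_n$ are regular.
Then $\ln|p(G_n)(h)|/|V(G_n)|$ converges.
\end{theorem}

\subsection{Organisation}
Section \ref{sec:prel} fixes notation and proves the inequality through which symmetry enters Theorem \ref{thm:main}.
The zero-freeness parts of Theorems \ref{thm:main} and \ref{thm:tensor} are proved in Section \ref{sec:absence}, and the matching constructions are in Section \ref{sec:presence}.
Section \ref{sec:regular} proves Theorem \ref{thm:regular} and depends only on Section \ref{sec:prel}.
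Sections \ref{sec:alg} and \ref{sec:limits} contain the applications, and Section \ref{sec:remarks} lists some open questions.

\section{Preliminaries}\label{sec:prel}
\subsection{Notation}
Graphs may have loops and multiple edges unless they are called simple. A loop contributes $2$ to the degree.
For $U\subseteq V$, the set of edges with both ends in $U$ is denoted by $E(U)$.

We give $[k]^E$ the uniform probability measure and write $\|f\|=(\E|f|^2)^{1/2}$. For a network $h$ we put
\[
f_v(x):=h^v(x_{\delta(v)}),\qquad f_U:=\prod_{v\in U}f_v,\qquad\text{so that}\qquad p(G)(h)=k^{|E|}\,\E f_V .
\]
If $h$ is $r$-close, then $\|f_v-1\|\leq r$ for all $v$.

For $A\subseteq E$, let $P_A$ be the operator that averages over the variables outside $A$. For $e\in E$, let $D_e:=I-P_{E\setminus\{e\}}$.
All these operators are commuting orthogonal projections. They give the orthogonal (Efron--Stein \cite{ES}) decomposition
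\[
f=\sum_{S\subseteq E}f^{=S},\qquad f^{=S}:=\prod_{e\in S}D_e\prod_{e\notin S}(I-D_e)f .
\]
The function $f^{=S}$ depends only on $x_S$ and has mean zero in each variable $x_e$ with $e\in S$. Also $D_ef=\sum_{S\ni e}f^{=S}$.

\subsection{Contracting two tensors}
Part (i) of the next lemma is standard. Part (ii) expresses that a symmetric tensor cannot concentrate its effect on one of its arguments.

\begin{lemma}\label{lem:contract}
Let $A_1,A_2,B\subseteq E$ be pairwise disjoint. Suppose that $g$ depends only on $x_{A_1\cup B}$ and that $F$ depends only on $x_{A_2\cup B}$. Let $R:=P_{A_1\cup A_2}(gF)$.
\begin{enumerate}
\item[(i)] We have $\|R\|\leq\|g\|\,\|F\|$.
\item[(ii)] If $e\in A_1$ and $g$ is symmetric in the variables indexed by $B\cup\{e\}$, then
\[
\|D_eR\|^2\leq\frac{\|g\|^2}{|B|+1}\Big(\|F\|^2+\sum_{e'\in B}\|D_{e'}F\|^2\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
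The Cauchy--Schwarz inequality in the variables $x_B$ gives $|R|^2\leq P_{A_1}(|g|^2)\,P_{A_2}(|F|^2)$ pointwise.
The two factors are independent, so taking expectations proves (i).

For (ii), let $B^+:=B\cup\{e\}$ and define
\[
g':=\sum_{S\ni e}(1+|S\cap B|)^{-1/2}g^{=S},\qquad F':=\sum_{T}(1+|T\cap B|)^{1/2}F^{=T}.
\]
Since $F$ does not depend on $x_e$, we have $D_eR=P_{A_1\cup A_2}((D_eg)F)$.
The average of $g^{=S}F^{=T}$ over $x_B$ is zero unless $S\cap B=T\cap B$, in which case the two weights cancel.
Hence $D_eR=P_{A_1\cup A_2}(g'F')$, and (i) gives $\|D_eR\|\leq\|g'\|\,\|F'\|$. By orthogonality,
\[
\|F'\|^2=\|F\|^2+\sum_{e'\in B}\|D_{e'}F\|^2,\qquad\|g'\|^2=\sum_{S\ni e}\frac{\|g^{=S}\|^2}{|S\cap B^+|}.
\]
By the symmetry of $g$, the last sum is unchanged if the condition $S\ni e$ is replaced by $S\ni e'$ for any $e'\in B^+$.
Adding these $|B|+1$ sums gives
\[
(|B|+1)\|g'\|^2=\sum_{S\cap B^+\neq\emptyset}\|g^{=S}\|^2\leq\|g\|^2.\qedhere
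\]
\end{proof}

Suppose that $G$ has no loops and that $\varphi_v$ depends only on $x_{\delta(v)}$ for each $v$.
Merging the vertices one at a time and applying (i) gives a well-known case of Finner's inequality \cite{Fi}:
\begin{equation}\label{eq:finner}
\Big|\E\prod_{v\in V}\varphi_v\Big|\leq\prod_{v\in V}\|\varphi_v\| .
\end{equation}
For $k=2$ we may identify colorings with sets of edges. As $2^{|E|}=\prod_v2^{\deg(v)/2}$, we obtain for nonnegative $\varphi_v$ that
\begin{equation}\label{eq:finner2}
\sum_{K\subseteq E}\prod_{v\in V}\varphi_v(K\cap\delta(v))\leq\prod_{v\in V}\Big(\sum_{S\subseteq\delta(v)}\varphi_v(S)^2\Big)^{1/2}.
\end{equation}

\section{Absence of roots on bounded degree graphs}\label{sec:absence}
Both lower bounds come from a single criterion.

\begin{theorem}\label{thm:criterion}
Let $h$ be a tensor network on a graph $G=(V,E)$ of maximum degree at most $\Delta$, with $\|f_v-1\|\leq r$ for all $v$.
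Let $s,c>0$ satisfy $s^2+c^2=1$, and put $y_b:=rc^{-b}$.
Suppose that $y_\Delta<1$ and that for each $b\in\{0,\dots,\Delta-1\}$ at least one of the following holds:
\begin{enumerate}
\item[(a)] $y_b\leq s$;
\item[(b)] $h$ is symmetric and $\displaystyle\frac{y_b}{1-y_b}\sqrt{\frac{1+bs^2}{1+b}}\leq\frac sc$.
\end{enumerate}
Then $|p(G)(h)|\geq k^{|E|}(1-y_\Delta)^{|V|}$.
\end{theorem}

Before the proof we derive the two cases that we need. The first gives the first half of Theorem \ref{thm:tensor}.

\begin{corollary}\label{cor:gen}
Let $G$ have maximum degree at most $\Delta$, where $\Delta\geq3$. If $\|f_v-1\|\leq\rho(\Delta)$ for all $v$, then
$|p(G)(h)|\geq k^{|E|}\big(1-1/\sqrt{\Delta-1}\big)^{|V|}$.
\end{corollary}

\begin{proof}
Take $s=1/\sqrt\Delta$ and $r=\rho(\Delta)=sc^{\Delta-1}$. Then (a) holds for all $b\leq\Delta-1$, and $y_\Delta=s/c=1/\sqrt{\Delta-1}$.
\end{proof}

\begin{rem}
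Take a network in the region of \cite[Theorem 6]{R18} and divide each tensor by one of its entries.
The result is $\frac{1.123}{\Delta+1}$-close, and $\frac{1.123}{\Delta+1}<\frac1{\sqrt{\ee\Delta}}$. So Corollary \ref{cor:gen} covers that whole region when $\Delta\geq3$.
\end{rem}

\begin{corollary}\label{cor:sym}
Let $\Delta\geq2$ and $0<r\leq1/4$ satisfy
\begin{equation}\label{eq:cond}
(1-r^2)^{\Delta/2}\geq r+\sqrt{r^2+1/\Delta}.
\end{equation}
If $G$ has maximum degree at most $\Delta$ and $h$ is symmetric with $\|f_v-1\|\leq r$ for all $v$, then $|p(G)(h)|\geq k^{|E|}2^{-|V|}$.
\end{corollary}

\begin{proof}
Take $s=r$. Then (a) holds for $b=0$, and $y_\Delta<1/2$ by \eqref{eq:cond}. For $1\leq b\leq\Delta-1$, the inequality in (b) is equivalent to
\[
\Phi(b):=c^{-b}\Big(r+c\sqrt{r^2+\frac{c^2}{b+1}}\Big)\leq1 .
\]
Sums, products and square roots of log-convex functions are log-convex, so $\Phi$ is log-convex on $[1,\Delta]$. It therefore suffices to check the endpoints. We have
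\[
\Phi(1)=\frac rc+\sqrt{\frac{1+r^2}2}\leq\frac1{\sqrt{15}}+\sqrt{\frac{17}{32}}<1,
\]
and $\Phi(\Delta)\leq1$ by \eqref{eq:cond}.
\end{proof}

Suppose that $\Delta r^2=L(\Delta)+\gamma+o(1)$ for a fixed real number $\gamma$.
Then $\Delta r^4\to0$, so $(1-r^2)^\Delta\sim\ee^{-\Delta r^2}\sim4\ee^{-\gamma}(\ln\Delta)/\Delta$. Since $r^2\sim(\ln\Delta)/\Delta$, we get
\begin{equation}\label{eq:asym}
\frac{r}{(1-r^2)^{\Delta/2}}\longrightarrow\frac{\ee^{\gamma/2}}2\qquad(\Delta\to\infty).
\end{equation}
The right-hand side of \eqref{eq:cond} is $(2+o(1))r$. So for every $\gamma<0$, condition \eqref{eq:cond} holds once $\Delta$ is large.
This proves the lower bounds in Theorem \ref{thm:main}.

\subsection{A proof of Theorem \ref{thm:criterion}}
As in \cite{B16,R18,B24}, we propagate a bound on an angle by induction.
The observation that averaging over one variable costs only the cosine of this angle, so that angles of order $1/\sqrt\Delta$ are affordable, is used in \cite{B24}.
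In those works the angle is between two complex numbers.
Here it is the angle in $L^2$ between a partial contraction and the space of functions that do not depend on a given edge. This allows us to apply Lemma \ref{lem:contract}(ii).

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The variable of a loop at $v$ occurs only in $f_v$.
Averaging $f_v$ over it preserves $\E f_V$, preserves symmetry in the other variables, and does not increase $\|f_v-1\|$.
So we may assume that $G$ has no loops.

We prove by induction on $|U|$ that for all $U\subseteq V$, all $A\subseteq E\setminus E(U)$ and all $e\in A$,
\begin{equation}\label{eq:claim}
c\,\|D_eP_Af_U\|\leq s\,\|P_{A\setminus\{e\}}f_U\| .
\end{equation}
The function $P_Af_U$ is the orthogonal sum of $D_eP_Af_U$ and $P_{A\setminus\{e\}}f_U$. Hence \eqref{eq:claim} implies
\begin{equation}\label{eq:claim2}
\|D_eP_Af_U\|\leq s\|P_Af_U\|\qquad\text{and}\qquad\|P_Af_U\|\leq c^{-1}\|P_{A\setminus\{e\}}f_U\| .
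\end{equation}

We first describe the effect of adding one vertex.
Let $u\in U$, put $W:=U\setminus\{u\}$, and assume \eqref{eq:claim} for $W$. Let $A\subseteq E\setminus E(U)$, possibly empty.
Let $B$ be the set of edges between $u$ and $W$, and let $b:=|B|$.
Then $A\cap B=\emptyset$ and $A\cup B\subseteq E\setminus E(W)$. Define
\[
F:=P_{A\cup B}f_W,\qquad F_0:=P_Af_W,\qquad g:=P_{A\cup B}(f_u-1).
\]
Apply \eqref{eq:claim2} to $W$, removing the edges of $B$ one at a time for the second inequality. This gives
\begin{equation}\label{eq:F}
\|D_{e'}F\|\leq s\|F\|\quad(e'\in B),\qquad\|F\|\leq c^{-b}\|F_0\| .
\end{equation}
The functions $f_u$ and $f_W$ share only the variables in $B$, so $P_{A\cup B}f_U=(1+g)F$.
No edge of $A\cap\delta(u)$ has an end in $W$. Thus Lemma \ref{lem:contract} applies with $A_1=A\cap\delta(u)$ and $A_2=A\setminus\delta(u)$. As $\|g\|\leq r$, we obtain
\begin{equation}\label{eq:step}
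P_Af_U=F_0+R,\qquad\text{where }R=P_A(gF)\text{ and }\|R\|\leq y_b\|F_0\| .
\end{equation}

We now prove \eqref{eq:claim} for $U$, $A$ and $e$.
If $e$ has no end in $U$, the left-hand side is zero; this includes the case $U=\emptyset$.
Otherwise let $u$ be the unique end of $e$ in $U$, and use the notation above.
Then $b\leq\Delta-1$, because $e\notin B$, and $F_0$ does not depend on $x_e$.
Put $t_1:=\|D_eR\|$ and $t_2:=\|(I-D_e)R\|$. By \eqref{eq:step},
\[
\|D_eP_Af_U\|=t_1,\qquad\|P_{A\setminus\{e\}}f_U\|\geq\|F_0\|-t_2 .
\]
So it suffices to show that $ct_1+st_2\leq s\|F_0\|$.

If (a) holds for $b$, then $ct_1+st_2\leq\sqrt{t_1^2+t_2^2}=\|R\|\leq s\|F_0\|$.

If (b) holds for $b$, then $g$ is symmetric in the variables indexed by $B\cup\{e\}$. Lemma \ref{lem:contract}(ii) and \eqref{eq:F} give
\[
ct_1\leq c\,y_b\sqrt{\frac{1+bs^2}{1+b}}\,\|F_0\|\leq s(1-y_b)\|F_0\| ,
\]
while $st_2\leq s\|R\|\leq sy_b\|F_0\|$. Adding these bounds completes the induction.

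Finally, apply \eqref{eq:step} with $A=\emptyset$ and any $u\in U$. Now $b\leq\Delta$, and we get $|\E f_U|\geq(1-y_\Delta)|\E f_{U\setminus\{u\}}|$.
Since $f_\emptyset=1$, the theorem follows.
\end{proof}

\section{Presence of roots on trees}\label{sec:presence}
A \emph{branch} is a tensor network on a rooted tree with an additional half edge at the root, which is counted in the degree of the root.
Averaging the product of the tensors over the colors of the full edges leaves a function of the color of the half edge.
The branch \emph{realises} $\psi:[k]\to\C$ if this function is a nonzero multiple of $\psi$.

Until the last paragraph of this section $k$ is even, and $\chi:[k]\to\{-1,1\}$ is a fixed function of mean zero. For $0\leq\theta<\pi/2$ we have
\begin{equation}\label{eq:disc}
\ee^{\ii\theta\chi}=\cos\theta+\ii\chi\sin\theta,\qquad\E\,\ee^{\ii\theta\chi}=\cos\theta,\qquad|\cos\theta\,\ee^{\ii\theta\chi}-1|=\sin\theta .
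\end{equation}
Attach $b$ branches realising $\ee^{\ii\theta\chi}$ to a new root, along edges with colors $x_1,\dots,x_b$, and let $x_0$ be the color of the new half edge.
Averaging over $x_1,\dots,x_b$ shows that
\begin{equation}\label{eq:glue}
\text{the root tensor }\ 1+\psi(x_0)\prod_{j=1}^b\ee^{-\ii\theta\chi(x_j)}\ \text{ yields a branch realising }\ 1+\frac{\psi}{\cos^b\theta}.
\end{equation}
In both constructions the aim is to realise $\chi$.

\begin{lemma}\label{lem:branch1}
Let $\Delta\geq3$ and $r>\rho(\Delta)$. Then $\chi$ is realised by an $r$-close branch with algebraic entries and maximum degree at most $\Delta$.
\end{lemma}

\begin{proof}
In this proof all branches are required to have the three stated properties.
Choose a rational $r'$ with $\rho(\Delta)<r'<\min\{r,1\}$.
A single vertex with tensor $1$ realises $\ee^{\ii\theta_0\chi}$ for $\theta_0=0$.
Suppose that $\ee^{\ii\theta_j\chi}$ has been realised, where $0\leq\theta_j<\pi/2$ and $\sin\theta_j$ is algebraic. Let $R_j:=r'/\cos^{\Delta-1}\theta_j$.
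By \eqref{eq:glue} with $b=\Delta-1$, we can realise every function whose values are algebraic and within $(r/r')R_j$ of $1$.

If $R_j\geq1$, a small positive rational multiple of $\chi$ is such a function, and we are done.
Otherwise put $\theta_{j+1}:=\arcsin R_j$. By \eqref{eq:disc}, $\cos\theta_{j+1}\ee^{\ii\theta_{j+1}\chi}$ is such a function, and we continue.
The maximum of $\sin\theta\cos^{\Delta-1}\theta$ is $\rho(\Delta)$, so $\sin\theta_{j+1}\geq(r'/\rho(\Delta))\sin\theta_j$.
Since $\sin\theta_1=r'>0$, the process must stop.
\end{proof}

Closing the half edge of this branch by a leaf with tensor $1$ gives a tree whose contraction is a multiple of $\E\chi=0$. This completes the proof of Theorem \ref{thm:tensor}.

\begin{lemma}\label{lem:branch2}
Let $\gamma>0$, let $\Delta$ be sufficiently large in terms of $\gamma$, and let $\Delta r^2\geq L(\Delta)+\gamma$.
There is an $r$-close edge-coloring model with algebraic values for which $\chi$ is realised by a branch with all degrees in $\{1,\Delta-1,\Delta\}$.
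\end{lemma}

\begin{proof}
We may assume that $\gamma<\ln4$ and $\Delta r^2=L(\Delta)+\gamma$.
Choose $\theta\in(0,\pi/2)$ such that $\sin\theta$ is rational and $r-1/\Delta\leq\sin\theta\leq r$.
Then $\Delta\sin^2\theta=L(\Delta)+\gamma+o(1)$, so \eqref{eq:asym} gives
\[
y:=\frac{\sin\theta}{\cos^{\Delta-1}\theta}\longrightarrow y_*:=\frac{\ee^{\gamma/2}}2\in\Big(\frac12,1\Big).
\]
For large $\Delta$, define $\omega\in(0,\pi/2)$ by $\tan\omega=y\sin\theta/(1-y\cos\theta)$, and let $\zeta:=\cos^{\Delta-3}\omega$.
Then $\omega/\theta\to\kappa:=y_*/(1-y_*)>1$. Hence $\zeta=\Delta^{-\kappa^2/2+o(1)}$, which is less than $r$ for large $\Delta$.
For the degrees $1$, $\Delta$ and $\Delta-1$ we take, respectively, the tensors
\[
\cos\theta\,\ee^{\ii\theta\chi(x_0)},\qquad
1-\sin\theta\prod_{j=0}^{\Delta-1}\ee^{-\ii\theta\chi(x_j)},\qquad
1-\zeta\prod_{j=0}^{\Delta-2}\ee^{-\ii\omega\chi(x_j)} .
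\]
They are symmetric and $r$-close, and their entries are algebraic. For all other degrees we take the tensor $1$.

By \eqref{eq:glue}, a root with $\Delta-1$ leaves realises
\[
1-y\ee^{-\ii\theta\chi}=(1-y\cos\theta)+\ii\chi y\sin\theta ,
\]
which is a nonzero multiple of $\ee^{\ii\omega\chi}$.
By \eqref{eq:glue} again, a root carrying $\Delta-2$ of these branches realises $1-\ee^{-\ii\omega\chi}/\cos\omega=\ii\chi\tan\omega$.
\end{proof}

Join two copies of this branch through a vertex of degree $2$, whose tensor is $1$.
The partition function of the resulting tree is zero. This proves the upper bound in Theorem \ref{thm:main} for even $k$.

For odd $k$ and $\Delta\geq3$ we use a star. Let $\chi:[k]\to\{-1,1\}$ have mean $1/k$, and let $\theta\in(0,\pi/2)$ satisfy $\sin^2\theta=\frac{k^2}{k^2-1}\cdot\frac{\ln\Delta}\Delta$.
Then $\mu:=\E\,\ee^{\ii\theta\chi}$ satisfies $|\mu|^2=1-(\ln\Delta)/\Delta$, so $|\mu|^\Delta\leq\Delta^{-1/2}\leq\sin\theta$.
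Give the $\Delta$ leaves the tensor $\cos\theta\,\ee^{\ii\theta\chi}$ and the centre the tensor $1-\mu^\Delta\prod_{j=1}^\Delta\ee^{-\ii\theta\chi(x_j)}$.
Both are $(\sin\theta)$-close, and the partition function is $(k\cos\theta)^\Delta(\mu^\Delta-\mu^\Delta)=0$.
This completes the proof of Theorem \ref{thm:main}.

\section{Absence of roots on nearly regular graphs}\label{sec:regular}
Theorem \ref{thm:regular} is contained in the following statement (graphs without edges being trivial).

\begin{theorem}\label{thm:regular2}
Let $G=(V,E)$ be a simple graph with all degrees between $d\geq1$ and $\Delta$.
Let $h$ be a symmetric network with $\|f_v-1\|\leq\frac d{15\Delta}$ for all $v$. Then $|p(G)(h)|\geq k^{|E|}(4/5)^{|V|}$.
\end{theorem}

We expand the contraction over connected sets of edges and verify the condition of Gruber and Kunz \cite{GK}, using the inductive argument of \cite{BFP}.
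Polymer expansions for Holant problems appear in \cite{Ca}. They are combined with \eqref{eq:finner}, for projected entangled pair states near a product tensor, in the supplement of \cite{Ch}.
The additional step here is to sum over pendant trees first.
Symmetry then gives each remaining vertex a weight proportional to its number of remaining neighbours, which compensates for the number of connected sets.

\subsection{A proof of Theorem \ref{thm:regular2}}
Let $\tau(H)$ be the number of spanning trees of $H$.
The first lemma is a crude relative of bounds of Alon \cite{Al} and Kostochka \cite{Ko}, and uses Alon's idea of letting each vertex choose a neighbour.

\begin{lemma}\label{lem:trees}
If $H$ is a connected simple graph on $n$ vertices and $v\in V(H)$, then
$\prod_{u\neq v}\deg_H(u)\leq4^{n-1}\tau(H)$.
\end{lemma}

\begin{proof}
The product counts the ways to choose, for each $u\neq v$, an arc from $u$ to a neighbour.
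In the resulting digraph the component of $v$ is a tree directed towards $v$, and every other component has exactly one directed cycle.
Deleting one arc from each cycle leaves a spanning forest.
The digraph is determined by the undirected forest and the deleted arcs, since each tree is directed towards $v$ or towards the tail of its deleted arc.
A component with $t$ vertices admits at most $t(t-1)\leq2^t$ deleted arcs, so each forest arises from at most $2^{n-1}$ digraphs.
Each spanning forest is contained in a spanning tree, so there are at most $2^{n-1}\tau(H)$ forests.
\end{proof}

Fix $G$ and $h$ as in Theorem \ref{thm:regular2}, and set
\[
\lambda:=\frac87,\qquad\eta:=\frac d{14\Delta},\qquad\xi:=\frac d{12\Delta},\qquad m:=\frac\xi{\sqrt d}.
\]
Then $\Delta m^2\leq1/144$ and $\lambda\eta\,\ee^{1/96}\leq\xi$, the latter because $\ee^{1/96}\leq49/48$.
Since $|\E f_v|\geq14/15$ and $\|f_v-\E f_v\|\leq\|f_v-1\|$, the function $g_v:=f_v/\E f_v-1$ has mean zero and norm at most $\eta$.
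By symmetry, $\|g_v^{=S}\|$ depends only on $|S|$ for $S\subseteq\delta(v)$. We denote it by $a_v(|S|)$, so that
\[
a_v(0)=0,\qquad\sum_{S\subseteq\delta(v)}a_v(|S|)^2\leq\eta^2 .
\]
For $S\subseteq A\subseteq\delta(u)$ define
\[
\varphi_{u,A}(S):=\lambda\sum_{T\subseteq\delta(u)\setminus A}a_u(|S|+|T|)\,m^{|T|}.
\]

\begin{lemma}\label{lem:dressed}
For $\ell\in\{1,2\}$ we have $\displaystyle\sum_{S\subseteq A,\ |S|\geq\ell}\varphi_{u,A}(S)^2\leq\xi^2(|A|/d)^\ell$.
\end{lemma}

\begin{proof}
We may assume that $|A|\geq\ell$. By the Cauchy--Schwarz inequality,
\[
\varphi_{u,A}(S)^2\leq\lambda^2(1+3m^2)^\Delta\sum_{T\subseteq\delta(u)\setminus A}3^{-|T|}a_u(|S|+|T|)^2 .
\]
For $n\geq\ell$ we have $\binom{n+1}\ell\leq3\binom n\ell$. Hence $3^{-|T|}\leq\binom{|S|}\ell/\binom{|S|+|T|}\ell$ when $|S|\geq\ell$.
Writing $Q=S\cup T$, we see that the sum in the lemma is at most
\[
\lambda^2\ee^{1/48}\sum_{Q\subseteq\delta(u),\ |Q|\geq\ell}a_u(|Q|)^2\binom{|Q\cap A|}\ell\Big/\binom{|Q|}\ell .
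\]
The last quotient is the probability that a random $\ell$-subset of $Q$ lies in $A$.
Its average over the sets $Q$ of a given size is $\binom{|A|}\ell/\binom{\deg(u)}\ell\leq(|A|/d)^\ell$.
The lemma follows, since $\lambda^2\ee^{1/48}\eta^2\leq\xi^2$.
\end{proof}

A \emph{polymer} is a nonempty set $\Gamma\subseteq E$ that forms a connected graph on the set $V(\Gamma)$ of its endpoints.

\begin{lemma}\label{lem:polymer}
For every $v\in V$,
\[
\sum_{\Gamma\text{ polymer},\ v\in V(\Gamma)}\ \prod_{u\in V(\Gamma)}\lambda a_u(\deg_\Gamma(u))\leq\lambda-1 .
\]
\end{lemma}

\begin{proof}
For an edge $e=uw$, a \emph{pendant tree at $(u,w)$} is a subtree $T$ of $G$ that contains $e$ and has $u$ as a leaf.
Give it the weight $\prod_{z\in V(T)\setminus\{u\}}\lambda a_z(\deg_T(z))$.
We claim that the pendant trees at $(u,w)$ have total weight at most $m$.
Such a tree consists of $e$ and of one pendant tree at $(w,z)$ for each $z$ in some set of neighbours of $w$ other than $u$.
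By induction on a bound for the height, the total weight is at most $\varphi_{w,\{e\}}(\{e\})$. By Lemma \ref{lem:dressed}, this is at most $\xi/\sqrt d=m$.

Given a polymer $\Gamma$ with $v\in V(\Gamma)$, repeatedly delete vertices of degree $1$ other than $v$.
What remains is a connected graph $(U,K)$ containing $v$ in which every vertex other than $v$ has degree at least $2$.
The polymer consists of $K$ and of pendant trees at distinct pairs $(u,w)$ with $u\in U$ and $w\notin U$.
Put $A_u:=\delta(u)\cap E(U)$. Ignoring the disjointness of the pendant trees, we find that the polymers with a given $(U,K)$ contribute at most
\begin{equation}\label{eq:core}
\prod_{u\in U}\varphi_{u,A_u}(K\cap\delta(u)).
\end{equation}

If $U=\{v\}$, then $a_v(0)=0$ and the Cauchy--Schwarz inequality bound \eqref{eq:core} by
\[
\lambda\eta\sqrt{(1+m^2)^\Delta-1}\leq\tfrac1{12}\sqrt{\ee^{1/144}-1}<\tfrac1{120}.
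\]
Next fix $U$ with $|U|\geq2$. Then $G[U]$ is connected, and $K$ has at least one edge at $v$ and at least two at every other vertex of $U$.
We apply \eqref{eq:finner2} to $G[U]$, setting $\varphi_{u,A_u}$ to zero on the sets that are too small.
With Lemmas \ref{lem:dressed} and \ref{lem:trees}, this bounds the sum of \eqref{eq:core} over $K$ by
\[
\xi\sqrt{\frac\Delta d}\prod_{u\in U\setminus\{v\}}\frac{\xi|A_u|}d
\leq\frac1{12}\Big(\frac{4\xi}d\Big)^{|U|-1}\tau(G[U])=\frac1{12}\cdot\frac{\tau(G[U])}{(3\Delta)^{|U|-1}}.
\]
Summing over $U$ gives at most $(Y-1)/12$, where $Y$ is the sum of $(3\Delta)^{-|E(T)|}$ over all subtrees $T$ of $G$ containing $v$, including the trivial one.
Since $(1+\frac2{3\Delta})^\Delta\leq\ee^{2/3}<2$, another induction on the height gives $Y\leq2$.
The total is therefore at most $\frac1{120}+\frac1{12}<\frac17=\lambda-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular2}]
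For $U\subseteq V$ let $Z(U):=\E\prod_{u\in U}(1+g_u)$.
Substitute $g_u=\sum_{\emptyset\neq S\subseteq\delta(u)}g_u^{=S}$ and expand.
A term has mean zero if some edge is selected at exactly one of its ends. Hence
\[
Z(U)=\sum_{\Gamma\subseteq E(U)}w(\Gamma),\qquad w(\Gamma):=\E\prod_{u\in V(\Gamma)}g_u^{=\Gamma\cap\delta(u)} .
\]
The weight $w$ is multiplicative over components, and $|w(\Gamma)|\leq\prod_{u\in V(\Gamma)}a_u(\deg_\Gamma(u))$ by \eqref{eq:finner}.

We show by induction on $|U|$ that $|Z(U)|\geq\lambda^{-1}|Z(U\setminus\{v\})|$ for all $v\in U$. Splitting off the component of $v$ gives
\[
Z(U)=Z(U\setminus\{v\})+\sum_\Gamma w(\Gamma)Z(U\setminus V(\Gamma)),
\]
where the sum is over polymers $\Gamma\subseteq E(U)$ with $v\in V(\Gamma)$.
By induction, $|Z(U\setminus V(\Gamma))|\leq\lambda^{|V(\Gamma)|-1}|Z(U\setminus\{v\})|$.
By Lemma \ref{lem:polymer}, the sum therefore has modulus at most $(1-\lambda^{-1})|Z(U\setminus\{v\})|$, as required.

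It follows that $|\E f_V|=|Z(V)|\prod_v|\E f_v|\geq(\frac78\cdot\frac{14}{15})^{|V|}\geq(4/5)^{|V|}$.
\end{proof}

\section{Approximation algorithms and hardness}\label{sec:alg}
\subsection{Approximating contractions below the thresholds}
The argument for Theorem \ref{thm:alg}(i) is that of Barvinok \cite{B16} and Patel and Regts \cite{PR}; only the zero-free regions are new.
We include it because Section \ref{sec:limits} uses the same formulas.

Let $n:=|V|$, and for $W\subseteq V$ let $q_W(z):=\E\prod_{v\in W}(1+z(f_v-1))$.
Then $q_V(0)=1$ and $p(G)(h)=k^{|E|}q_V(1)$.
The network $1+z(h-1)$ is $|z|r$-close, and it is symmetric, or a model, whenever $h$ is.
So in each of the three cases there is an $M>1$, independent of $G$ and $h$, such that $q_V$ has no roots with $|z|\leq M$.
Write $\ln q_V(z)=\sum_{j\geq1}c_jz^j$. Then $-jc_j$ is the sum of the $j$th powers of the reciprocals of the at most $n$ roots, so
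\begin{equation}\label{eq:coef}
|c_j|\leq nM^{-j}.
\end{equation}

For $U\subseteq V$ define the formal power series $\Lambda_U:=\sum_{W\subseteq U}(-1)^{|U\setminus W|}\ln q_W$.
If each vertex $v$ is given its own variable $z_v$, then $\ln q_W$ arises from $\ln q_U$ by setting the variables outside $W$ to zero.
By inclusion--exclusion, $\Lambda_U$ then consists of the monomials of $\ln q_U$ that involve every variable of $U$.
There are no such monomials if $G[U]$ is disconnected, because $q_U$ factorises. Returning to one variable, we obtain
\begin{equation}\label{eq:local}
c_j=\sum_{\substack{U\subseteq V,\ 1\leq|U|\leq j\\G[U]\text{ connected}}}[z^j]\Lambda_U .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:alg}(i)]
By \eqref{eq:coef}, $\sum_{j\leq N}c_j$ is within $\eps/2$ of $\ln q_V(1)$ for some $N=O(\ln(n/\eps))$.
Every connected set of size at most $N$ is the vertex set of a walk of length at most $2N$, so these sets can be listed in time $n^{O(1)}\Delta^{O(N)}$.
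For $|W|\leq N$, the polynomial $q_W$ is an average over at most $k^{\Delta N}$ colorings, and the first $N$ coefficients of $\ln q_W$ take $N^{O(1)}$ further operations.
Thus \eqref{eq:local} yields $c_1,\dots,c_N$ in $n^{O(1)}2^{O(N)}=(n/\eps)^{O(1)}$ operations.
We output a multiplicative $\eps/2$-approximation to $k^{|E|}\exp(\sum_{j\leq N}c_j)$.
\end{proof}

\subsection{Hardness above the thresholds}
For a graph $H$ let $\mathcal M(H):=\sum_X(-1)^{|X|}$, where $X$ runs over the matchings of $H$.
Bez\'akov\'a, Galanis, Goldberg and \v{S}tefankovi\v{c} \cite[Theorem 1]{BGGS} proved that it is $\#$P-hard to approximate $|\mathcal M(H)|$ within a factor $1.01$ on graphs of maximum degree $3$, even when $\mathcal M(H)\neq0$.
(Their theorem covers every rational edge weight less than $-1/8$.)

\begin{proof}[Proof of Theorem \ref{thm:alg}(ii) and (iii)]
In case (ii), let $\mathcal B$ be the branch of Lemma \ref{lem:branch1} and put $t:=1$.
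In case (iii), let $\mathcal B$ be the branch of Lemma \ref{lem:branch2} and put $t:=2$.
Fix a rational $\beta$ with $0<\beta\leq\min\{r,1\}/7$.
For a tensor with arguments $x_1,x_2,\dots$, write $\sigma_j$ for the $j$th elementary symmetric polynomial in $\chi(x_1),\chi(x_2),\dots$.
We use three further symmetric $r$-close tensors.

A vertex of degree $2$ with tensor $1+\beta\sigma_1$, carrying one copy of $\mathcal B$, is a branch $\mathcal B'$ that realises the constant function $1$.
Given $H$, raise the degree of each vertex to $3$ by attaching copies of $\mathcal B'$, and give these vertices the tensor $1+\beta\sigma_1$.
Subdivide each edge of $H$, attach $t$ copies of $\mathcal B$ to the new vertex, and give it the tensor $1+\beta^3\sigma_t-\beta\sigma_{t+2}$.
This defines a network $h$ on a graph $G$ of maximum degree at most $\Delta$ and size linear in that of $H$.
In case (iii) the three new tensors have degrees $2$, $3$ and $4$. These degrees do not occur in $\mathcal B$ when $\Delta\geq6$, so $h$ comes from a single model that does not depend on $H$.

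Now average over the attached branches. Up to fixed nonzero factors, a vertex $u$ of $H$ becomes $1+\beta\sum_{e\ni u}\chi(x_{u,e})$, and the vertex subdividing $e=uv$ becomes $1-\beta^{-2}\chi(x_{u,e})\chi(x_{v,e})$.
Here $x_{u,e}$ is the color of the half of $e$ at $u$.
Expand the product of the latter factors as a sum over sets $X$ of edges of $H$.
On averaging, a vertex contributes $1$, $\beta$ or $0$ according as it meets no edge, one edge or several edges of $X$.
So only matchings survive, each with weight $(-\beta^{-2})^{|X|}\beta^{2|X|}=(-1)^{|X|}$.

Hence $p(G)(h)=C_H\,\mathcal M(H)$, where $C_H$ is an explicit product of powers of finitely many fixed nonzero algebraic numbers.
An approximation within a factor $2$ for the disjoint union of $200$ copies of $G$ gives $|p(G)(h)|$ within a factor $2^{1/200}<1.004$, and hence $|\mathcal M(H)|$ within a factor $1.01$.
\end{proof}

\section{Sparse graph limits}\label{sec:limits}
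Convergence of the normalised logarithm follows from the locality of its Taylor coefficients, as in \cite{BCKL,R18}.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Let $G=(V,E)$ be a member of the sequence. In the notation of Section \ref{sec:alg},
\[
\frac{\ln|p(G)(h)|}{|V|}=\frac{|E|}{|V|}\ln k+\operatorname{Re}\sum_{j\geq1}\frac{c_j}{|V|}.
\]
The ratio $|E|/|V|$ is half the average degree, so it converges.
By \eqref{eq:local}, $c_j/|V|$ is the average over $v\in V$ of $\sum_U|U|^{-1}[z^j]\Lambda_U$, where $U$ runs over the connected sets of size at most $j$ that contain $v$.
Since $h$ is a fixed model, this sum is determined by the ball of radius $j$ around $v$, for which there are finitely many possibilities.
So $c_j/|V|$ converges for each $j$. By \eqref{eq:coef} and dominated convergence, so does the sum of the series.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
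The zero-free radius around the all-ones tensor has order $1/\sqrt\Delta$ for general networks and $\sqrt{(\ln\Delta)/\Delta}$ for symmetric networks. It has constant order for symmetric networks on simple regular graphs.
We leave three questions open.
\begin{itemize}
\item For odd $k$, our bounds on $r_k(\Delta)$ differ asymptotically by the factor $k/\sqrt{k^2-1}<1.061$. What is the correct leading constant?
\item We did not optimise the constant $1/15$ in Theorem \ref{thm:regular}. Does the optimal radius for simple $\Delta$-regular graphs have a limit as $\Delta\to\infty$?
\item Lemma \ref{lem:contract} uses that each variable is shared by only two tensors. What are the sharp radii on hypergraphs?
\end{itemize}

\end{document}
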